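\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the Rigidity of Algebraic Patches for the Generalized SQG Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study patches with real algebraic boundary for the generalized surface quasi-geostrophic equation with exponent $\alpha\in(0,2)$. For every irrational $\alpha$, we show that such a patch rotates only if it is radial, and that it never translates. There is no restriction on its degree, singularities or topology. Moreover, a smooth simply connected patch can be algebraic and non-circular at only countably many times. For rational $\alpha$, and for the Euler equation, we prove rigidity under explicit conditions on the complexified boundary.
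\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Kirchhoff found that an elliptical patch of vorticity rotates rigidly under the planar Euler equation. Many other rotating patches, or V-states, bifurcate from the disc \cite{Burbea}. Hmidi conjectured that ellipses are the only simply connected V-states with algebraic boundary \cite[\S4.4]{Hmidi}. As he explains, a theorem of Burbea gives this when the exterior conformal map is a Laurent polynomial.

The Euler equation is the member $\alpha=0$ of the family of generalized surface quasi-geostrophic (gSQG) equations, $0\le\alpha<2$, and the same problem arises for each $\alpha$. Non-circular V-states exist for all $\alpha$ \cite{HH,CCG1}, and those near the disc have analytic boundary \cite{CCG2}. Castro, C\'ordoba, G\'omez-Serrano and Mart\'{\i}n Zamora showed that non-circular ellipses do not rotate when $\alpha>0$ \cite{CCGM}. We know of no earlier result which excludes the algebraic curves of any higher degree.

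{\it Theorem\,\ref{main}} solves the problem for every irrational $\alpha$: the only rotating algebraic patches are the radial ones. The patch may have several components, holes, corners and cusps. The theorem also shows that no other motion of a smooth simply connected patch keeps its boundary algebraic.

For rational $\alpha$ our results are partial. In {\it Section\,\ref{rational}} we treat all $\alpha\in(0,2)$ under a condition at infinity, which holds whenever the leading form of the curve is not divisible by $x_1^2+x_2^2$. We also prove Hmidi's conjecture for curves with such a leading form and no cuspidal branch. We do not prove his conjecture in full.

The method is to continue the potential of the patch along the complexified boundary. When $\alpha$ is irrational, every term of the continued potential which grows like a power is multivalued, so the potential cannot have a pole. Monodromy arguments of this kind go back to Newton's theorem on ovals; see \cite{AV}. The general shape of the local expansions is classical \cite{Nilsson}. What matters here is the sign of their integer exponents. For $\alpha=0$ we use the continuation of Cauchy integrals of algebraic functions, which is described in \cite{PRY} and applied to ovals in \cite{HS}.
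\medskip

\noindent{\bf Notation and Terminology.}
A {\bf patch} is a nonempty bounded open set $D\subset\R^2$ which is the interior of its closure. It is a {\bf smooth Jordan patch} if $\partial D$ is a $C^\infty$ Jordan curve. It is {\bf algebraic} if a nonzero polynomial vanishes on $\partial D$. In this case $D$ is semialgebraic. Apart from finitely many points, $\partial D$ is then a finite union of open analytic arcs in the nonsingular locus of its Zariski closure, each having $D$ on exactly one side. These are the {\bf boundary arcs}.

For $0<\alpha<2$, put
\[
\Psi(x)=\Psi_D(x)=\int_D\frac{dy}{|x-y|^{\alpha}}
\quad{\rm and}\quad \beta=1-\frac{\alpha}{2}\in(0,1).
\]
The function $\Psi$ is continuous. Under the gSQG equation, $\partial D$ moves with normal velocity $c_\alpha\,\partial\Psi/\partial s$, where $s$ is arc length and $c_\alpha\ne0$ is a constant. Accordingly, $D$ {\bf rotates} about the origin if, for some real $\kappa\ne0$, the function $\Psi-\kappa|x|^2$ is constant on each boundary arc. It {\bf translates} if the same holds for $\Psi-\ell$, where $\ell$ is a nonzero linear form.

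We use the coordinates $z=x_1+ix_2$ and $w=x_1-ix_2$ on $\C^2$, so that $\R^2=\{w=\bar z\}$. The {\bf circular points} are the two points at infinity of the conic $zw=1$.

\section{Preliminary Results}

In this section, $D$ is an algebraic patch and $0<\alpha<2$. Let $C$ be the Zariski closure of $\partial D$ in the complex projective plane, and let $Y$ be its normalization. Fix a connected component $X$ of $Y$. On $X\times Y$, write $z,w$ for the coordinate functions of the first factor and $\zeta,\omega$ for those of the second. Define:
\[
Q=(z-\zeta)(w-\omega)\quad{\rm and}\quad R=\frac{z-\zeta}{w-\omega}
\]

\subsection{Continuation of the Potential}

The boundary arcs lift to paths in $Y$. Let $E\subset Y$ be the set of their ends. If $D$ is a smooth Jordan patch, then $\partial D$ is analytic \cite[Prop.\,8.1.8]{BCR}. In that case $X=Y$, the boundary lifts to a closed loop, and we take $E=\emptyset$.

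Let $\Sigma\subset X\times Y$ be the union of $X\times E$ with the curves of zeros and poles of $z-\zeta$ and $w-\omega$. Remove a finite set from $X$ to obtain $X^\circ$, over which $\Sigma$ is a finite unramified covering. For $p\in X^\circ$, let $\Sigma_p\subset Y$ be its fiber.

A {\bf chain} over $p$ is a finite sum of paths in $Y$, each equipped with a branch of $Q^\beta$, such that:
\begin{enumerate}
\item the interior of each path avoids $\Sigma_p$;
\item each end is a point of $\Sigma_p$ at which $\zeta$ and $\omega$ are finite.
\end{enumerate}
Chains can be transported along any path in $X^\circ$. Condition (2) is preserved, since the poles of $\zeta$ and $\omega$ give constant sections of $\Sigma$. The {\bf period} of a chain $\gamma$ is the germ
\[
\Phi(p)=\int_{\gamma_p}Q^\beta\,\frac{dR}{R},
\]
where $\gamma_p$ is the transported chain and the differential is taken along $Y$.

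Near an end of a path, choose coordinates $(t,u)$ such that $t$ is a coordinate on $X$ and $\Sigma=\{u=0\}$. On the fibers, the integrand is
\begin{equation}\label{local}
u^{m\beta}\sum_{k\ge0}h_k(t)u^k\,\frac{du}{u},
\end{equation}
where $m$ is the order of $Q$ along $\Sigma$. By (2), both factors of $Q$ are holomorphic here. So either $m>0$, or else $m=0$ and $R$ is a unit, in which case $h_0=0$. In both cases the termwise primitive
\begin{equation}\label{primitive}
\sum_k h_k(t)\,\frac{u^{m\beta+k}}{m\beta+k}
\end{equation}
tends to zero with $u$. It follows that periods converge, are holomorphic, and are unchanged when the paths are deformed. A period continues analytically along every path in $X^\circ$, and each of its branches is a period.

\begin{lemma}\label{continue}
Let $p\in X^\circ$ be the lift of a point $x$ of a boundary arc. Then there is a period $\Phi$ at $p$ which equals $4i\beta\Psi$ along the arc near $x$.
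\end{lemma}

\begin{proof}
In polar coordinates $(\rho,\theta)$ centered at $x$, we have $d(\rho^{2\beta}d\theta)=2\beta\rho^{-\alpha}\,dy_1\wedge dy_2$. Remove a small disc about $x$, apply Stokes' theorem, and let the radius tend to zero. This gives:
\[
\Psi(x)=\frac1{2\beta}\int_{\partial D}\rho^{2\beta}\,d\theta
\]
On the lifted boundary, $Q=\rho^2$ and $R=e^{2i\theta}$. The lifted boundary meets $\Sigma_p$ only in $E\cup\{p\}$. Cut at these points, it is a chain which varies continuously as $x$ moves along the arc. Its period is $4i\beta\Psi$.
\end{proof}

\subsection{Local Expansions}

\begin{lemma}\label{expansion}
Let $p\in X$. There exist an integer $N\ge1$ and a local coordinate $t^N$ centered at $p$ such that every period near $p$ is a finite sum
\[
\Phi=\sum_{r\in\Z}t^{r\beta}\bigl(f_r(t)+g_r(t)\log t\bigr),
\]
where $f_r$ and $g_r$ are holomorphic at $t=0$.

Suppose in addition that there exist $M>0$ and $\nu\in\Z$ such that, for all small $t\ne0$, every chain over $t$ can be deformed into the set $\{|Q|\le M|t|^{-\nu}\}$. Then the sum may be taken over $r\ge-\nu$.
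\end{lemma}

\begin{proof}
We use semistable reduction for the family of pointed curves $(Y,\Sigma_{p'})$, with $p'$ near $p$; see \cite[\S3C]{HM}. After a base change of some order $N$ and a bimeromorphic modification of the central fiber, we obtain a smooth surface $S$, proper over a disc in the $t$-plane. Its central fiber $S_0$ is reduced and has only nodes. The marked points form disjoint sections, which avoid the nodes. The functions $Q$ and $R$ are meromorphic on $S$, with divisors supported on $S_0$ and the marked sections.

Cover $S_0$ by finitely many coordinate polydiscs $U_i$ of the following two kinds.
\begin{itemize}
\item [(i)] The coordinates are $(t,u)$, and the marked sections meet $U_i$ in $\{u=0\}$ or not at all.
\item [(ii)] The coordinates are $(u,v)$ with $t=uv$, and $U_i$ misses the marked sections.
\end{itemize}
We arrange that each node and each marked point of $S_0$ lies in the closure of only one $U_i$. In every chart, $Q$ and $R$ are Laurent monomials times units.

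Choose open sets $U_i'\Subset U_i$ which still cover $S_0$. By compactness, there exist $\delta,c>0$ with the following properties. The $U_i'$ cover the part of $S$ over $|t|<\delta$. If $i\ne j$, each point of $U_i'\cap U_j'$ over this disc lies on a holomorphic section over the whole disc, contained in $U_i\cap U_j$ and disjoint from the marked sections. Along this section,
\begin{equation}\label{lower}
|Q|\ge c|t|^r,
\end{equation}
where $r$ is the order of $Q$ along the component of $S_0$ which the section meets. We call it an auxiliary section of order $r$.

Fix $t_0$ with $0<|t_0|<\delta$. Cut the given chain over $t_0$ into finitely many pieces, each contained in one $U_i'$, with ends on marked or auxiliary sections. The chain is transported by moving these ends along their sections and keeping each piece in its chart $U_i$. So $\Phi$ is a finite sum of values of fiberwise primitives on such sections. We compute these values.
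\medskip

\noindent{\it Charts of kind} (i). Here $Q$ is $t^ru^m$ times a unit, and the integrand is $t^{r\beta}$ times an expression (\ref{local}). A primitive is $t^{r\beta}$ times (\ref{primitive}), where a term with zero denominator is replaced by $h_k(t)\log u$. At an end of the chain lying on a marked section, its value is zero. On an auxiliary section, its value is $t^{r\beta}$ times a holomorphic function of $t$, and $r$ is the order of that section.
\medskip

\noindent{\it Charts of kind} (ii). Here $Q$ is $u^av^b$ times a unit. On the fibers, $dv/v=-du/u$. Therefore, the integrand has the form
\[
u^{a\beta}v^{b\beta}\sum_{j,k\ge0}h_{jk}u^jv^k\,\frac{du}{u}
\]
with a convergent power series. Put $e_{jk}=(a-b)\beta+j-k$. A primitive is:
\[
u^{a\beta}v^{b\beta}\sum_{e_{jk}\ne0}\frac{h_{jk}}{e_{jk}}u^jv^k
\;+\;\log u\sum_{e_{jk}=0}h_{jk}t^{a\beta+j}
\]
The first series converges, since the nonzero $e_{jk}$ are bounded away from zero. In the second, $a\beta+j=b\beta+k$. So the second sum is both a holomorphic multiple of $t^{a\beta}$ and a holomorphic multiple of $t^{b\beta}$.

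An auxiliary section which meets $\{v=0\}$ has order $b$. On it, $u$ is a holomorphic unit and $v=t/u$, so the primitive is a holomorphic multiple of $t^{b\beta}$. An auxiliary section which meets $\{u=0\}$ has order $a$. On it, $v$ is a holomorphic unit and $u=t/v$, so the primitive is $t^{a\beta}(f+g\log t)$ with $f,g$ holomorphic.
\medskip

This proves the expansion. It also shows that only the orders of the auxiliary sections actually used are needed as values of $r$. For the last assertion, take $|t_0|<\min\{1,c/M\}$, and deform the chain into $\{|Q|\le M|t_0|^{-\nu}\}$ before cutting it. By (\ref{lower}), each order used satisfies $c|t_0|^r\le M|t_0|^{-\nu}$. Hence $r\ge-\nu$.
\end{proof}

\subsection{Single-Valued Periods}

\begin{lemma}\label{constant}
Suppose that $\alpha$ is irrational. If a period $\Phi$ is single-valued on $X^\circ$, then it is constant.
\end{lemma}

\begin{proof}
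Let $p\in X\setminus X^\circ$, and expand $\Phi$ as in {\it Lemma\,\ref{expansion}}. Let $T$ denote continuation once around $t=0$. The term of index $r$ is annihilated by $(T-e^{2\pi ir\beta})^2$. Since $\beta$ is irrational, the numbers $e^{2\pi ir\beta}$ are distinct. As $T\Phi=\Phi$, we obtain first $\Phi=f_0+g_0\log t$, and then $g_0=0$. So $\Phi$ is bounded near $p$. It therefore extends to a holomorphic function on the compact Riemann surface $X$.
\end{proof}

The next lemma is needed only for part (b) of the main theorem. It uses the following case of the decomposition theorem \cite{Mochizuki}: under a projective morphism of complex quasi-projective varieties, the direct image of the intersection complex of a semisimple local system is a direct sum of shifted semisimple perverse sheaves.

\begin{lemma}\label{differential}
Suppose that $\alpha$ is irrational and that $D$ is a smooth Jordan patch. If $\Phi$ is a period and $d\Phi$ is single-valued on $X^\circ$, then $\Phi$ is constant.
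\end{lemma}

\begin{proof}
Let $L$ be the local system on $(X^\circ\times Y)\setminus\Sigma$ spanned by the branches of $Q^\beta$. It has rank one. Since $E=\emptyset$, the set $\Sigma_p$ consists of the finite points where $Q$ vanishes and the points at infinity, where $Q$ has poles. Since $\beta$ is irrational, $L$ has nontrivial monodromy around each of them.

It follows that the natural map from
\[
H_p=H_1(Y\setminus\Sigma_p,L)
\]
to locally finite homology is an isomorphism; compare \cite[\S2]{DM}. So a chain defines an element of $H_p$. Explicitly, an end at a zero of $Q$ of order $m$ is replaced by a small loop with coefficient $\pm(e^{2\pi im\beta}-1)^{-1}$. By (\ref{primitive}), this does not change the period.

It also follows that the intersection complex of $L$ on $X^\circ\times Y$ is, up to shift, its extension by zero. By Poincar\'e duality, the spaces $H_p$ form the first direct image of this extension on $X^\circ$. Therefore, $H_p$ is a semisimple representation of $\pi_1(X^\circ,p)$.

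Integration is an equivariant linear map from $H_p$ to the space of germs at $p$ which continue along all paths in $X^\circ$. Hence the span $W$ of the branches of $\Phi$ is semisimple. By hypothesis, $g\Phi-\Phi$ is constant for each $g\in\pi_1(X^\circ,p)$. So the square of the augmentation ideal annihilates $W$. By semisimplicity, the action on $W$ is trivial. Thus $\Phi$ is single-valued, and {\it Lemma\,\ref{constant}} applies.
\end{proof}

\section{Main Result}

By a {\bf smooth Jordan solution} we mean a family of smooth Jordan patches $D_\tau$, for $\tau$ in an interval, whose boundaries have a $C^1$ parametrization $y(\tau,\sigma)$ with normal velocity $c_\alpha\,\partial\Psi_{D_\tau}/\partial s$.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ be irrational.
\begin{itemize}
\item [(a)] An algebraic patch which rotates about the origin is bounded by finitely many circles centered at the origin. No algebraic patch translates.
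\item [(b)] For any smooth Jordan solution, the set of times $\tau$ at which $D_\tau$ is algebraic but not a disc is countable.
\end{itemize}
\end{theorem}

Part (b) uses a theorem of G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}: if $0<\alpha<2$, if $D$ is a smooth Jordan patch, and if $\Psi_D$ is constant on $\partial D$, then $D$ is a disc. This also covers zero angular velocity. So, for irrational $\alpha$, the disc is the only smooth simply connected V-state with algebraic boundary.

The two parts follow from {\it Prop.\,\ref{prop1}} and {\it Prop.\,\ref{prop2}}.

\subsection{Rigid Motions}

\begin{proposition}\label{prop1}
Let $\alpha$ be irrational, and let $D$ be an algebraic patch. If $\Psi$ agrees with a rational function along a boundary arc, then $\Psi$ is constant on this arc.
\end{proposition}

\begin{proof}
Let $X$ be the component of $Y$ which contains the lift of the arc. The period of {\it Lemma\,\ref{continue}} agrees with a meromorphic function on $X$ along a subarc, and hence as a germ. So it is single-valued. By {\it Lemma\,\ref{constant}}, this meromorphic function is constant.
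\end{proof}

If $D$ rotates, then $|x|^2$ is constant on each boundary arc by {\it Prop.\,\ref{prop1}}. So $\partial D$ lies in finitely many circles centered at the origin. Each component of the complement of these circles is contained in $D$ or disjoint from $D$. Since $D$ is the interior of its closure, it is radial. If $D$ translates, the same argument places $\partial D$ in finitely many parallel lines. This is impossible for a nonempty bounded open set. Part (a) follows.

\subsection{Arbitrary Motions}

\begin{proposition}\label{prop2}
Let $\alpha$ be irrational, and let $D_\tau$ be a smooth Jordan solution. Suppose that $\tau_j\to\tau_0$, where $\tau_j\ne\tau_0$ for $j\ge1$, and that $\partial D_{\tau_j}$ lies on an irreducible curve of the same degree $d$ for every $j\ge0$. Then $D_{\tau_0}$ is a disc.
\end{proposition}

\begin{proof}
Put $\Gamma=\partial D_{\tau_0}$. Let $P_j$ be an irreducible real polynomial of degree $d$ which vanishes on $\partial D_{\tau_j}$. Fix an inner product on the space of polynomials of degree at most $d$. Every limit of the polynomials $P_j/\|P_j\|$ vanishes on $\Gamma$, and so is a scalar multiple of $P_0$. After rescaling and passing to a subsequence, we may write
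\[
P_j=P_0+\epsilon_jG_j,\quad{\rm where}\quad
\epsilon_j\to0,\quad G_j\perp P_0,\quad \|G_j\|=1,\quad G_j\to G.
\]
Then $G$ does not vanish identically on $\Gamma$. For each $\sigma$,
\[
0=P_j(y(\tau_j,\sigma))
=(\tau_j-\tau_0)\bigl(\nabla P_0\cdot\partial_\tau y+o(1)\bigr)+\epsilon_j\bigl(G+o(1)\bigr),
\]
where the right side is evaluated at $y(\tau_0,\sigma)$. Taking a point where $G\ne0$, we see that $\epsilon_j/(\tau_j-\tau_0)$ has a finite limit $e$. Therefore, $\nabla P_0\cdot\partial_\tau y=-eG$ on $\Gamma$.

Let $\Psi$ be the potential of $D_{\tau_0}$. On any arc of $\Gamma$ where $\partial P_0/\partial x_2\ne0$, the equation of motion gives:
\[
c_\alpha\,d\Psi=\pm\frac{eG}{|\nabla P_0|}\,ds=\pm\frac{eG}{\partial P_0/\partial x_2}\,dx_1
\]
This is a meromorphic differential on $X$. By {\it Lemma\,\ref{continue}} and {\it Lemma\,\ref{differential}}, $\Psi$ is locally constant on $\Gamma$ away from a finite set. By continuity it is constant on $\Gamma$, and $D_{\tau_0}$ is a disc by \cite{GPSY}.
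\end{proof}

For each $d$, consider the set of times at which $D_\tau$ is not a disc and its boundary lies on an irreducible curve of degree $d$. By {\it Prop.\,\ref{prop2}}, every point of this set is isolated, so the set is countable. Taking the union over $d$ gives part (b), and {\it Thm.\,\ref{main}} is proved.

\section{Remarks on Rational Exponents}\label{rational}

When $\alpha$ is rational, a term $t^{r\beta}$ with $r<0$ can be single-valued. We can still compare its size with that of $zw$. The next result includes the SQG equation $\alpha=1$, and it allows arbitrary singularities in the affine plane.

\begin{proposition}\label{prop3}
Let $0<\alpha<2$, and let $D$ be an algebraic patch. Suppose that $C$ has a point at infinity other than the circular points, and that no branch of $C$ at a circular point is tangent to the line at infinity. Then $D$ does not rotate.
\end{proposition}

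\begin{proof}
By the second hypothesis, at each point of $Y$ at infinity, either $\zeta$ and $\omega$ have poles of equal order or one of them is finite. By the first, we can choose $X$ and $p\in X$ so that $z$ and $w$ both have poles at $p$. In the parameter of {\it Lemma\,\ref{expansion}}, both poles have the same order $n\ge1$.

For each $q\in Y$ at infinity, choose one of $\zeta,\omega$ which has a pole at $q$. Let $B_q$ be the disc about $q$ on which its modulus exceeds $A|t|^{-n}$. If $A$ is large and $t$ is small, then $z-\zeta$ and $w-\omega$ have no zero in $B_q$, and $q$ is the only marked point there. A chain has no end at $q$, so it can be pushed out of $B_q$. Outside these discs, $\zeta$ and $\omega$ are $O(|t|^{-n})$, and hence $Q=O(|t|^{-2n})$.

By {\it Lemma\,\ref{expansion}}, every period is $O(|t|^{-2n\beta}|\log t|)$ as $t\to0$ along a ray. If $D$ rotates, then {\it Lemma\,\ref{continue}} gives a period equal to $4i\beta(\kappa zw+{\rm const})$. It has a pole of order $2n>2n\beta$, a contradiction.
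\end{proof}

For the Euler equation, the potential is $\Psi(x)=\frac1{2\pi}\int_D\log|x-y|\,dy$. A smooth Jordan patch is a V-state with angular velocity $\Omega$ if $\Psi-\frac\Omega2|x|^2$ is constant on $\Gamma=\partial D$.

\begin{proposition}\label{prop4}
Let $D$ be an algebraic smooth Jordan patch which is a V-state for the Euler equation. Suppose that $C$ does not pass through the circular points. Let $g$ be the genus of $X$, let $e$ be the number of its points at infinity, and let $k=\sum(m-1)$, where $m$ runs over the multiplicities of the branches of $C$ at affine points. Then:
\[
k\ge2g-2+e
\]
If $k=0$, and in particular if $C$ is nonsingular or nodal, then $\Gamma$ is an ellipse.
\end{proposition}

\begin{proof}
Let $F^+$ and $F^-$ be the functions defined inside and outside $\Gamma$ by:
\[
\frac1{2\pi i}\int_\Gamma\frac{\bar\zeta\,d\zeta}{\zeta-z}
\]
They extend holomorphically across the analytic curve $\Gamma$, on which $F^+-F^-=\bar z$. Outside $D$ we have $F^-=-4\partial_z\Psi$, so $zF^-(z)\to-|D|/\pi$ as $z\to\infty$. Near the lift of $\Gamma$ in $X$, define:
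\[
U=F^-(z)+2\Omega w\quad{\rm and}\quad V=\overline{F^-(\bar w)}+2\Omega z
\]
Differentiating the V-state equation along $\Gamma$ gives:
\begin{equation}\label{euler}
U\,dz+V\,dw=0
\end{equation}
If $U=0$, then $zF^-=-2\Omega|z|^2$ is real on $\Gamma$, and so equals the constant $-|D|/\pi$. Then $\Gamma$ is a circle, contrary to the hypothesis on $C$. Thus $U\ne0$.

Since $C$ avoids the circular points, $z$ and $w$ have the same polar divisor $H$, of degree $d=\deg C$. So the branches $w_j(z)$ and $z_j(w)$ of the curve are $O(1+|z|)$ and $O(1+|w|)$, respectively. By the jump relation, $F^-$ continues along every path which avoids the critical values of $z$. Each of its branches is $F^\pm$ plus an integer combination of the $w_j$; compare \cite{PRY}. Hence every branch of $U$ or $V$ is $O(1+|z|)$ on a small slit neighborhood of any point of $X$.

Choose a finite branched covering $\pi:\tilde X\to X$ on which all $w_j(z)$ and $z_j(w)$ are single-valued. Continuation along a loop in $\tilde X$, away from a finite set, adds to $(U,V)$ a pair of integer combinations of the $w_j$ and the $z_j$. This increment also satisfies (\ref{euler}). Either some increment is nonzero, or $(U,V)$ is single-valued on $\tilde X$. In both cases, (\ref{euler}) has a nonzero meromorphic solution on $\tilde X$ with poles bounded by $\pi^*H$. Therefore, the function $dw/dz$ has degree at most $d$ on $X$.

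On the other hand, $dz$ and $dw$ have the same polar divisor, of degree $d+e$, and their common zeros have total order $k$. So $dw/dz$ has degree $2g-2+d+e-k$. This proves the inequality.

Now assume that $k=0$. Then $g=0$ and $1\le e\le2$. The real locus of $X$ is a circle, so it equals the lift of $\Gamma$. The points at infinity therefore form a conjugate pair. Choose a coordinate $\xi$ on $X$ in which they are $0$ and $\infty$, and in which the lift of $\Gamma$ is $|\xi|=1$. Then $z$ and $w$ have poles of order $n=d/2$ at both points. Write:
\[
w=\sum_{j=-n}^{n}b_j\xi^j\qquad(b_nb_{-n}\ne0)
\]
By the residue theorem in the $\xi$-plane, $F^-$ is algebraic. So
\[
\lambda=\frac{U}{\xi\,dw/d\xi}=-\frac{V}{\xi\,dz/d\xi}
\]
is algebraic. Its branches are locally bounded on $\C^*$ because $k=0$, and at $0$ and $\infty$ by the growth estimate. Hence $\lambda$ is a nonzero constant, and near the unit circle:
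\[
F^-(z(\xi))=\sum_{j=-n}^{n}(\lambda j-2\Omega)\,b_j\xi^j
\]

Take a path from $\Gamma$ to infinity in the exterior of $D$ which avoids the critical values of $z$, and lift it starting from the unit circle. Replacing $\xi$ by $1/\xi$ if necessary, we may assume that the lift tends to $\infty$. Along it, $F^-(z)=O(|\xi|^{-n})$. Therefore, $(\lambda j-2\Omega)b_j=0$ for all $j>-n$. Taking $j=n$ gives $2\Omega=\lambda n$, and then $b_j=0$ for $|j|<n$. So $\bar z=b_n\xi^n+b_{-n}\xi^{-n}$ on $\Gamma$, and $\Gamma$ is an ellipse.
\end{proof}

\noindent{\bf Question.} Does {\it Theorem\,\ref{main}} hold for rational $\alpha\in(0,2)$, and in particular for $\alpha=1$?
\medskip

\begin{thebibliography}{99}

\bibitem{AV} V.~I. Arnold and V.~A. Vassiliev, \emph{Newton's Principia read 300 years later}, Notices Amer. Math. Soc. \textbf{36} (1989), 1148--1154.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

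\bibitem{Burbea} J.~Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. \textbf{6} (1982), 1--16.

\bibitem{CCG1} A.~Castro, D.~C\'ordoba, and J.~G\'omez-Serrano, \emph{Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations}, Duke Math. J. \textbf{165} (2016), 935--984.

\bibitem{CCG2} A.~Castro, D.~C\'ordoba, and J.~G\'omez-Serrano, \emph{Uniformly rotating analytic global patch solutions for active scalars}, Ann. PDE \textbf{2} (2016), Art.~1.

\bibitem{CCGM} A.~Castro, D.~C\'ordoba, J.~G\'omez-Serrano, and A.~Mart\'{\i}n Zamora, \emph{Remarks on geometric properties of SQG sharp fronts and $\alpha$-patches}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 5045--5059.

\bibitem{DM} P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

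\bibitem{GPSY} J.~G\'omez-Serrano, J.~Park, J.~Shi, and Y.~Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. \textbf{170} (2021), 2957--3038.

\bibitem{HS} C.~H\"agg and B.~Shapiro, \emph{Algebraic Cauchy transforms of real algebraic ovals}, arXiv:2606.06296.

\bibitem{HM} J.~Harris and I.~Morrison, \emph{Moduli of Curves}, Springer, 1998.

\bibitem{HH} Z.~Hassainia and T.~Hmidi, \emph{On the V-states for the generalized quasi-geostrophic equations}, Comm. Math. Phys. \textbf{337} (2015), 321--377.

\bibitem{Hmidi} T.~Hmidi, \emph{Rotating vortex patches: rigidity, bifurcation, and unified structures}, arXiv:2609.07895.

\bibitem{Mochizuki} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, I and II, Mem. Amer. Math. Soc. \textbf{185} (2007).

\bibitem{Nilsson} N.~Nilsson, \emph{Some growth and ramification properties of certain integrals on algebraic manifolds}, Ark. Mat. \textbf{5} (1965), 463--476.

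\bibitem{PRY} F.~Pakovich, N.~Roytvarf, and Y.~Yomdin, \emph{Cauchy-type integrals of algebraic functions}, Israel J. Math. \textbf{144} (2004), 221--291.

\end{thebibliography}

\end{document}
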